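\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title[Automatic Degeneracies of a Node]{A Short Proof of the Formulas for the\\ Automatic Degeneracies of a Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patel and Swaminathan attach to a curve singularity three sequences of invariants, the automatic degeneracies, and prove that for a node they equal $m(m-1)$, $\binom{m+1}{4}$, and $\binom{m+2}{4}$. We give a short, elementary proof that is valid in every characteristic. It rests on one observation: for the family $xy=t$, the image of the $m^{\mathrm{th}}$-order principal parts in their double dual is the direct sum of the ideals $(x^i,y^{m-i})$ for $0\le i<m$. The formulas are then read off from one bidiagonal matrix and one diagonal matrix. We also recover the resulting counts and lower bounds for all isolated complete intersection curve singularities in characteristic zero.
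\end{abstract}

\maketitle

\section{Introduction}

This note offers an elementary answer to the following question:
\[
\text{\emph{Why does a node contribute a binomial coefficient to counts of inflection points?}}
\]
The contributions in question are the \emph{automatic degeneracies} of A.~Patel and A.~Swaminathan~\cite{PS}. Our approach is to find a basis in which the principal parts at a node split into monomial ideals. In that basis one can simply write down the least degenerate matrices.

\subsection{Motivations}

Inflection points in a family of curves form the degeneracy locus of a map to a sheaf of principal parts. At singular points of the fibers this sheaf is not locally free. Substitutes that are locally free were constructed by D.~Laksov and A.~Thorup~\cite{LT} and by E.~Esteves~\cite{Es}, following the work of C.~Widland and R.~Lax on Wronskians~\cite{WL}; see the survey of L.~Gatto and A.~Ricolfi~\cite{GR}. Patel and Swaminathan use the double dual as the substitute. The singular points then lie in the degeneracy locus, and the automatic degeneracies measure their unavoidable contribution.

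The basic case is the node, treated in~\cite[\S~4]{PS}. That proof solves recursively for a basis of the dual module, finds the minimal monomials in each maximal minor of a general matrix, and row-reduces the resulting system. It is the only earlier proof of the full theorem that we know.

Several of the objects below have appeared before. The monomial ideal $J_r$ of \S~\ref{sec-wt2} and the staircase sum for its colength occur in~\cite{PS}, and earlier in the work of Z.~Ran~\cite[\S\S~0, 1.6]{Ran1}, who obtains $J_r$ from his description of the relative Hilbert scheme as a blowup. Ran also found $\binom{m+1}{4}$ as the nodal term of a Chern class formula~\cite[Example~3.21]{Ran2}. The pairs $x^i,y^{m-i}$ appear in S.~Cautis's description of the branches of the inflection divisor at a node (\cite[Theorem~3.25]{Ca}; see~\cite[\S~4.3]{PS}). Our basis consists of the classical Horner polynomials of $(q-1)^m$, and similar truncations occur in Ran's equations for the universal subscheme~\cite[\S~1.3]{Ran1}. What we add is the splitting in Proposition~\ref{prop-split}, which we have not found in the literature, and the proof that it yields.

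\subsection{Overview of Main Results}

The main theorem of~\cite{PS} is reproved as Theorem~\ref{thm-node}:

\begin{theorem*}
The automatic degeneracies of a node are
\[
\AD^m_{(1)}(xy)=m(m-1),\qquad \AD^m_{(2)}(xy)=\binom{m+1}{4},\qquad \AD^m_{(1,1)}(xy)=\binom{m+2}{4}.
\]
\end{theorem*}

We deduce it from the following description of the module $P^m$ of principal parts of the family $xy=t$ over $R=k[[x,y]]$:

\begin{theorem*}
In a suitable basis of $(P^m)^{\vee\vee}\simeq R^m$, the image of $P^m$ is
\[
R\oplus(x,y^{m-1})\oplus(x^2,y^{m-2})\oplus\cdots\oplus(x^{m-1},y).
\]
\end{theorem*}

We recall the definitions in \S~\ref{sec-back}. The entire proof of both statements is in \S~\ref{sec-node}, and it uses no result from the papers above. In \S~\ref{sec-icis}, which the proof does not need, we derive the consequences drawn in~\cite{PS} for other singularities. Two questions are collected in \S~\ref{sec-open}.

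\section{Background Material}\label{sec-back}

This section fixes notation, following~\cite[\S~3.1]{PS}. The ground field $k$ is algebraically closed. Its characteristic is arbitrary until \S~\ref{sec-icis}.

\subsection{The Module of Principal Parts}

Let $f=(f_1,\dots,f_{N-1})$ define an isolated complete intersection curve singularity (ICIS) in the variables $z=(z_1,\dots,z_N)$. A \emph{$1$-parameter deformation} of $f$ is the restriction of the miniversal deformation to a line through the origin of the base. As the definition below requires, we consider only those that are admissible in the sense of~\cite{PS}, that is, whose generic fiber is smooth. The total space has coordinate ring $\OO=k[[z,t]]/(F)$, where $F(z,0)=f$. The module of \emph{$m^{\mathrm{th}}$-order principal parts} is
\begin{equation}\label{eq-pp}
P^m=\OO[w_1,\dots,w_N]\big/\big(F(z+w,t),\,(w_1,\dots,w_N)^m\big),
\end{equation}
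where $F(z+w,t)$ is expanded in powers of $w$. The same definitions apply with two parameters. The double dual $(P^m)^{\vee\vee}$ is free of rank $m$; we will see this directly in Lemmas~\ref{lem-dual} and~\ref{lem-wronski}.

\subsection{Defining Automatic Degeneracy}

Given a list $\tau$ of $n$ elements of $P^m$, let $M_\tau$ be the $m\times n$ matrix whose columns express their images in a basis of $(P^m)^{\vee\vee}$. The ideal $I_\tau\subset\OO$ of maximal minors of $M_\tau$ does not depend on the basis.

\begin{defn}
The $m^{\mathrm{th}}$-order \emph{automatic degeneracies} of $f$ are
\begin{align*}
\AD^m_{(1)}(f)&=\min\dim_k\OO/(t,I_\tau), && n=m &&\text{(weight $1$)},\\
\AD^m_{(2)}(f)&=\min\dim_k\OO/I_\tau, && n=m-1 &&\text{(weight $2$, type (a))},\\
\AD^m_{(1,1)}(f)&=\min\dim_k\OO/I_\tau, && n=m+1 &&\text{(weight $2$, type (b))},
\end{align*}
with the minima taken over $1$-parameter deformations and lists $\tau$. Here $m\ge1$, and $m\geq 2$ for type (a).
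\end{defn}

For a minimizing list of $m$ elements, the length of the scheme cut out by $I_\tau$ on the geometric generic fiber is called the \emph{number of weight-$1$ inflection points limiting to the singularity}.

\section{Automatic Degeneracies of a Node}\label{sec-node}

The miniversal deformation of a node is $xy=t$. Up to rescaling $t$, it is therefore the only $1$-parameter deformation. Its ring is $R=k[[x,y]]$, with maximal ideal $\mm$. Putting $u=x+w_1$ and $v=y+w_2$ in~\eqref{eq-pp} gives
\[
P^m=R[u,v]\big/\big(uv-xy,\,(u-x,v-y)^m\big).
\]

\begin{theorem}\label{thm-node}
The following hold for the node.
\begin{enumerate}
\item $\AD^m_{(1)}(xy)=m(m-1)$, and this is the number of weight-$1$ inflection points limiting to the node.
\item $\AD^m_{(2)}(xy)=\binom{m+1}{4}$ and $\AD^m_{(1,1)}(xy)=\binom{m+2}{4}$.
\item In each of the three cases, the minimizing lists are those whose residues lie in a certain dense open subset of $(P^m/\mm P^m)^n$.
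\end{enumerate}
\end{theorem}

The proof has three steps. We determine which matrices occur as $M_\tau$, find an ideal containing all of their maximal minors, and exhibit matrices that attain the resulting bounds.

\subsection{Finding a Basis of $(P^m)^{\vee\vee}$}

Let $Q=R[q]/(q-1)^m$. This is a free $R$-module of rank $m$, and $q$ is a unit in it. Define a map of $R$-algebras
\[
\varphi\colon P^m\longrightarrow Q,\qquad u\mapsto xq,\quad v\mapsto yq^{-1}.
\]
It is well defined because $xq\cdot yq^{-1}=xy$ and because $q-1$ divides both $xq-x$ and $yq^{-1}-y$.

\begin{lemma}\label{lem-dual}
The map $\varphi$ is isomorphic to the canonical map $P^m\to(P^m)^{\vee\vee}$.
\end{lemma}

\begin{proof}
After inverting $x$, the element $u=x+(u-x)$ is a unit, $v=xy/u$, and $v-y$ is a multiple of $u-x$. So $P^m_x=R_x[u]/(u-x)^m$, and $\varphi_x$ is an isomorphism with inverse $q\mapsto u/x$. By symmetry $\varphi_y$ is an isomorphism. A functional $P^m\to R$ therefore extends uniquely to $Q\to R_x$ and to $Q\to R_y$. These extensions agree over $R_{xy}$, so they take values in $R_x\cap R_y=R$. Thus $\varphi^\vee$ is an isomorphism, and the lemma follows because $Q$ is free.
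\end{proof}

\begin{proposition}\label{prop-split}
There is a basis $e_0,\dots,e_{m-1}$ of $Q$ such that
\[
\varphi(P^m)=\bigoplus_{i=0}^{m-1}(x^i,y^{m-i})\,e_i.
\]
\end{proposition}

\begin{proof}
For $0\le i\le m-1$, separate the relation $q^{i-m}(q-1)^m=0$ into its terms of nonnegative degree and its terms of negative degree. This gives two expressions for one element:
\[
e_i:=\sum_{\ell=0}^{i}(-1)^\ell\binom m\ell q^{i-\ell}
=-\sum_{\ell=i+1}^{m}(-1)^\ell\binom m\ell q^{i-\ell}.
\]
The first is monic of degree $i$ in $q$, so the $e_i$ form a basis. Multiplying the first by $x^i$ and the second by $y^{m-i}$ shows that
\[
x^ie_i\in\varphi(u^i)+\sum_{0\le a<i}R\,\varphi(u^a),\qquad
y^{m-i}e_i\in\pm\varphi(v^{m-i})+\sum_{1\le b<m-i}R\,\varphi(v^b).
\]
Both systems are triangular with $\pm1$ on the diagonal. Hence the elements $x^ie_i$ and $y^{m-i}e_i$ span the same submodule as the images of $1,u,\dots,u^{m-1},v,\dots,v^m$. These monomials generate $P^m$ over $R$, since $uv=xy$ eliminates mixed monomials and $(u-x)^m=(v-y)^m=0$ eliminates higher powers.
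\end{proof}

\begin{example}
For $m=3$ we have $e_0=1$, $e_1=q-3=q^{-2}-3q^{-1}$, and $e_2=q^2-3q+3=q^{-1}$. Thus $xe_1$, $y^2e_1$, $x^2e_2$, $ye_2$ are the images of $u-3x$, $v^2-3yv$, $u^2-3xu+3x^2$, $v$.
\end{example}

From now on, rows and columns are numbered from $0$. We have shown:
\begin{equation}\label{eq-rows}
\text{\emph{The $M_\tau$ are exactly the $m\times n$ matrices whose row $i$ has entries in $(x^i,y^{m-i})$.}}
\end{equation}

\subsection{The Weight-$2$ Case}\label{sec-wt2}

For $r\ge1$, let $J_r\subset R$ be the ideal generated by the monomials
\[
g_p=x^{\binom p2}y^{\binom{r-p+1}{2}},\qquad 0\le p\le r.
\]

\begin{lemma}\label{lem-minors}
Every $r\times r$ minor of $M_\tau$ lies in $J_r$.
\end{lemma}

\begin{proof}
By~\eqref{eq-rows}, the minor is an $R$-linear combination of products that take $x^i$ from some $p$ rows and $y^{m-i}$ from $r-p$ other rows. The exponents of $x$ are distinct and nonnegative, so their sum is at least $\binom p2$. The exponents of $y$ are distinct and positive, so their sum is at least $\binom{r-p+1}{2}$.
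\end{proof}

\begin{lemma}\label{lem-colength}
The colength of $J_r$ is $\binom{r+2}{4}$.
\end{lemma}

\begin{proof}
We count the monomials $x^ay^b\notin J_r$. They all have $a<\binom r2$. For each $p$ with $1\le p\le r-1$, there are $p$ integers $a$ with $\binom p2\le a<\binom{p+1}{2}$, and for these the condition is $b<\binom{r-p+1}{2}$. The total is
\[
\sum_{p=1}^{r-1}p\binom{r-p+1}{2}=\binom{r+2}{4},
\]
as one sees by sorting the $4$-element subsets of $\{0,\dots,r+1\}$ by their second smallest element $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-node}(b)]
The maximal minors of $M_\tau$ have size $r=m-1$ for type (a) and $r=m$ for type (b). Lemma~\ref{lem-minors} gives $I_\tau\subset J_r$ for every $\tau$. By Lemma~\ref{lem-colength}, it suffices to find one $\tau$ with $I_\tau=J_r$. Consider the $r\times(r+1)$ matrix
\[
B_r=\begin{bmatrix}
1&y^r\\
&x&y^{r-1}\\
&&\ddots&\ddots\\
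&&&x^{r-1}&y
\end{bmatrix}.
\]
Deleting column $p$ leaves two triangular blocks, with diagonals $1,x,\dots,x^{p-1}$ and $y^{r-p},\dots,y$. So the maximal minors of $B_r$ are $g_0,\dots,g_r$. In row $i$ of $B_m$, and also in row $i$ of the transpose of $B_{m-1}$, the only possible nonzero entries are $x^i$ and $y^{m-i}$. By~\eqref{eq-rows}, both matrices have the form $M_\tau$. The first settles type (b), and the second settles type (a).
\end{proof}

\subsection{The Weight-$1$ Case}

\begin{proof}[Proof of Theorem~\ref{thm-node}(a)]
Let $g=\det M_\tau$. Intersection multiplicity is additive over the two branches of the node, so
\[
\dim_kR/(xy,g)=\ord_x g(x,0)+\ord_y g(0,y).
\]
Since $g\in J_m$, each order is at least $\binom m2$. Both equal $\binom m2$ for the diagonal matrix with entries $x^i+y^{m-i}$, which is allowed by~\eqref{eq-rows}. Thus $\AD^m_{(1)}(xy)=m(m-1)$.

For a minimizing list, $g$ is coprime to $t=xy$. Hence $R/(g)$ is a torsion-free $k[[t]]$-module, and it is finitely generated because it is complete and $R/(t,g)$ has finite length. It is therefore free of rank $m(m-1)$, and this rank is the number of limiting inflection points.
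\end{proof}

\subsection{General Lists}

\begin{proof}[Proof of Theorem~\ref{thm-node}(c)]
The maximal minors are multilinear in the columns and lie in $J_r$, where $r=\min(m,n)$. Their classes in $J_r/\mm J_r$ are thus polynomial functions of the residue of $\tau$ in $(P^m/\mm P^m)^n$. In weight $2$, the list is minimizing if and only if $I_\tau=J_r$. By Nakayama's lemma, this means that the classes span $J_r/\mm J_r$. In weight $1$, it is minimizing if and only if $x^{\binom m2}$ and $y^{\binom m2}$ occur in $g$ with nonzero coefficients, and these coefficients depend only on $g$ modulo $\mm J_m$. Both conditions are open, and the matrices above show that they can be met.
\end{proof}

\section{Automatic Degeneracies of Higher-Order Singularities}\label{sec-icis}

Here $k$ has characteristic zero. For completeness we derive the general counts and lower bounds of~\cite[\S\S~3.2, 5.3]{PS}. The counts follow the conservation-of-number argument of that paper, with Theorem~\ref{thm-node}(c) supplying the required generality at the nearby nodes. The weight-$1$ bound is the Wronskian estimate of Widland and Lax~\cite{WL}.

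Let $f$ be an ICIS, with $\delta$-invariant $\delta_f$ and discriminant $\Delta_f$. Let $\widetilde X=\Spec\widetilde\OO$ be a general $2$-parameter deformation with parameters $s,t$, so that $X=\{s=0\}$ is a general $1$-parameter deformation. Let $\Sigma\subset\widetilde X$ be the curve of singular points of the fibers. For a general list of $m\mp1$ principal parts on $\widetilde X$, let $Z$ be the degeneracy scheme and $H$ the closure of $Z\setminus\Sigma$. The \emph{number of limiting weight-$2$ inflection points} is the intersection multiplicity $H\cdot X$.

\begin{theorem}\label{thm-icis}
Let $f$ be an ICIS and $m\geq2$.
\begin{enumerate}
\item Let $(*,r)$ be $((2),m-1)$ or $((1,1),m)$. If $\AD^m_*(f)$ is finite, then
\[
H\cdot X=\AD^m_*(f)-(\mult_0\Delta_f)\binom{r+2}{4}.
\]
In particular, $\AD^m_*(f)\ge(\mult_0\Delta_f)\binom{r+2}{4}$ for every $f$.
\item We have $\AD^m_{(1)}(f)\ge\delta_f\,m(m-1)$. If $\AD^m_{(1)}(f)$ is finite, it is the number of limiting weight-$1$ inflection points.
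\end{enumerate}
\end{theorem}

For a deformation with equations $F$, let $D$ be the derivation over the base given by the Jacobian determinant $Dh=\det\partial(F,h)/\partial z$. Let $K$ be an algebraic closure of $k((s))$. We use three standard facts.
\begin{enumerate}[label=(\roman*)]
\item The discriminant is a reduced hypersurface, and the fiber over its general point has one node and no other singularity~\cite[Chapters~4 and~6]{Lo}. So $\Sigma$ has exactly $\mult_0\Delta_f$ points over $K$, and at each such point $p$ the completed family over the $t$-line is isomorphic to $xy=t-t(p)$.
\item In a Cohen--Macaulay local ring, a proper ideal of maximal minors of an $r\times(r+1)$ matrix has codimension at most $2$. If equality holds, the quotient is Cohen--Macaulay~\cite[Exercise~10.9 and Theorem~18.18]{Ei}.
\item Let $\zeta$ denote a uniformizer on each branch of the normalization of $f=0$. The form $d\zeta/D\zeta$ generates the dualizing module, so the orders of $D\zeta$ on the branches are the conductor exponents, and their sum is $2\delta_f$; see~\cite[Chapter~IV]{Se}.
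\end{enumerate}

We also need the usual Wronskian model of the double dual (compare~\cite{Es,GR}).

\begin{lemma}\label{lem-wronski}
For a deformation with ring $\OO$ and smooth generic fiber along the $t$-line, the $\OO$-algebra map
\[
\psi\colon P^m\to\OO[\varepsilon]/(\varepsilon^m),\qquad z_i+w_i\mapsto\exp(\varepsilon D)z_i,
\]
is isomorphic to the canonical map to the double dual.
\end{lemma}

\begin{proof}
The map is well defined because $\exp(\varepsilon D)$ is a ring homomorphism over the base that reduces to the identity modulo $\varepsilon$. Near a smooth point of a fiber, some Jacobian minor $Dz_i$ is a unit. There the elements $1,w_i,\dots,w_i^{m-1}$ generate $P^m$ and map to a basis, so $\psi$ is an isomorphism. The remaining points have codimension $2$, and the complete intersection $\OO$ is normal by Serre's criterion. Functionals therefore extend uniquely, as in Lemma~\ref{lem-dual}.
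\end{proof}

In particular, the matrix $M_\tau$ restricts correctly from $\widetilde X$ to $X$ and varies algebraically with the deformation. By semicontinuity, a general deformation attains the minimum defining each finite automatic degeneracy.

\begin{proof}[Proof of Theorem~\ref{thm-icis}]
(a) By a general list we mean a general element of $V^n$, where $V$ is a finite-dimensional $k$-subspace of the principal parts on $\widetilde X$. We take $V$ large enough to generate that module and to contain a list that is minimizing on $X$. By semicontinuity, $Z\cap X$ has length $\AD^m_*(f)$. By (ii), $\OO_Z$ is then free over $k[[s]]$ of that rank. The quotient $\OO_H$ is also free, since it has no $s$-torsion. Hence $\AD^m_*(f)$ is the length of $Z_K$, and $H\cdot X$ is the length of $Z_K\setminus\Sigma_K$.

By (i), it remains to show that $Z_K$ has length $\binom{r+2}{4}$ at each $p\in\Sigma_K$. Taylor expansion at $p$ turns~\eqref{eq-pp} into the nodal module $P^m$ over $K$. It turns $\psi$ into a map to a free module that is an isomorphism away from $p$, hence into the map to the double dual. The space $V\otimes_kK$ surjects onto $P^m/\mm P^m$. So Theorem~\ref{thm-node} over $K$ gives the desired length wherever a certain nonzero polynomial on $(V\otimes_kK)^n$ does not vanish. Expanding its coefficients in a $k$-basis of $K$ shows that it does not vanish at a general point of $V^n$.

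(b) Let $g=\det M_\tau$ for a $1$-parameter deformation with ring $\OO$. On a branch of $f=0$, the map $\psi$ factors through
\[
k[[\zeta]][\eta]/(\eta^m)\longrightarrow k[[\zeta]][\varepsilon]/(\varepsilon^m),\qquad\eta\mapsto\exp(\varepsilon D)\zeta-\zeta,
\]
by way of $z_i+w_i\mapsto z_i(\zeta+\eta)$. The displayed map is triangular with diagonal entries $(D\zeta)^i$ for $0\le i<m$, so $(D\zeta)^{\binom m2}$ divides $g$ on the branch. Summing orders over the branches and using (iii) gives $\dim_k\OO/(t,g)\ge2\delta_f\binom m2$. If this length is finite, then $g,t$ is a regular sequence in the Cohen--Macaulay ring $\OO$, or $g$ is a unit. Thus $\OO/(g)$ is free over $k[[t]]$ of rank $\dim_k\OO/(t,g)$, which proves the last assertion.
\end{proof}

\section{Summary of Open Problems}\label{sec-open}

The argument suggests two questions.
\begin{itemize}
\item For which other singularities is the image of $P^m$ in its double dual a direct sum of ideals?
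\item For the tacnode, does this image have a description explicit enough to give the automatic degeneracies for all $m$, as asked in~\cite{PS}?
\end{itemize}

\begin{thebibliography}{Ran13}

\bibitem[Cau06]{Ca} S.~Cautis, \emph{Extending families of curves: monodromy and applications}, Ph.D. thesis, Harvard University, 2006.

\bibitem[Eis95]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Est96]{Es} E.~Esteves, \emph{Wronski algebra systems on families of singular curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 107--134.

\bibitem[GR18]{GR} L.~Gatto and A.~T. Ricolfi, \emph{Jet bundles on Gorenstein curves and applications}, arXiv:1804.04617.

\bibitem[Loo84]{Lo} E.~J.~N. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Series 77, Cambridge University Press, 1984.

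\bibitem[LT94]{LT} D.~Laksov and A.~Thorup, \emph{Weierstrass points and gap sequences for families of curves}, Ark. Mat. \textbf{32} (1994), 393--422.

\bibitem[PS23]{PS} A.~P. Patel and A.~A. Swaminathan, \emph{Inflectionary invariants for isolated complete intersection curve singularities}, Mem. Amer. Math. Soc. \textbf{282} (2023), no.~1397. Section numbers refer to arXiv:1705.08761.

\bibitem[Ran04]{Ran1} Z.~Ran, \emph{Geometry on nodal curves II: cycle map and intersection calculus}, arXiv:math/0410120.

\bibitem[Ran13]{Ran2} Z.~Ran, \emph{Tautological module and intersection theory on Hilbert schemes of nodal curves}, Asian J. Math. \textbf{17} (2013); arXiv:0905.2229.

\bibitem[Ser88]{Se} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem[WL90]{WL} C.~Widland and R.~F. Lax, \emph{Weierstrass points on Gorenstein curves}, Pacific J. Math. \textbf{142} (1990), 197--208.

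\end{thebibliography}

\end{document}
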